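\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\numax}{\nu^{\max}}
\newcommand{\numin}{\nu^{\min}}
\newcommand{\Cenv}{C^*_{\mathrm{env}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

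\begin{document}

\title{The representations of an ordered self-adjoint operator space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russell proved that every normal matrix ordered operator space has a completely isometric complete order embedding into $B(H)$, and that different embeddings can produce different matrix gauges. We determine all the gauges that occur. We show that an embedding satisfying a prescribed bounded family of operator inequalities exists exactly when each pair of the inequalities passes an intrinsic normality test, and we classify the minimal gauges. As applications, we characterize the spaces for which Arveson's extension theorem holds in every representation, and those which have a smallest C*-cover. Finally, we show that a positively generated space of functions or matrices satisfies Arveson's theorem only if it is approximately unital. For spaces of functions we find the exact extension constant.
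\end{abstract}

\maketitle

\section{Introduction}

The theorems of Choi--Effros \cite{CE} and Ruan \cite{Ruan} describe operator systems and operator spaces without reference to a Hilbert space. For self-adjoint spaces with an order but no unit, Werner \cite{Werner} gave a description in terms of positive functionals, and Russell \cite{Russell,Russell17} gave an intrinsic one. Let us call a completely isometric complete order embedding $\pi:\V\to B(H)$ a \textbf{representation}. Russell's theorem says that a matrix ordered operator space $\V$ has a representation if and only if it is \textbf{normal}, meaning that
\[ a\le b\le c \quad\text{implies}\quad \|b\|\le\max(\|a\|,\|c\|) \]
for self-adjoint matrices over $\V$.

The norm and order do not determine the position of $\pi(\V)$ relative to the identity operator. That position is recorded by the matrix gauge $\nu^\pi(x)=\|\pi(x)_+\|$, which governs both the unitization and the extension of completely positive maps. Russell constructed a representation with the largest possible gauge,
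\[ \numax(x)=\inf\{\|x+p\|:p\ge0\}, \]
and showed that smaller gauges can occur. Arveson's extension theorem holds for $\pi(\V)\subseteq B(H)$ precisely when $\nu^\pi=\numax$, in which case $\pi$ is called \textbf{gauge maximal}. It therefore holds in every representation precisely when the gauge is unique.

Later work has concentrated on gauge maximal representations. They are the ones used for the C*-envelope $\Cenv(\V)$ of Connes--van Suijlekom \cite{CvS} and for the duality of Kennedy--Kim--Manor \cite{KKM}. Chatzinikolaou, Kakariadis, Kim and Paraskevas \cite{CKKP} study uniqueness of the gauge under the name \emph{automatic embedding property}. They prove it for completely approximately $1$-generated spaces, and they settle the one-dimensional case. They also point out that a smallest C*-cover may fail to exist if all representations are allowed. To our knowledge, no description of all the gauges was available, nor an exact criterion for uniqueness or for the existence of a smallest cover. We supply these here.

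Our first result adds constraints to Russell's theorem. For a self-adjoint matrix $x$ over $\V$, let $D(x)$ consist of all matrices
\[ \alpha^*(z\oplus x\oplus\dots\oplus x)\alpha, \]
where $z$ is a self-adjoint matrix over $\V$ with $\|z\|\le1$ and $\alpha$ is a rectangular scalar contraction. We call $x$ and $y$ \textbf{compatible} if
\[ -a\le b\le c,\quad a\in D(y),\quad c\in D(x) \quad\text{implies}\quad \|b\|\le1. \]

\begin{theorem}\label{thm:A}
Let $\V$ be a matrix ordered operator space, and let $X$ be a nonempty norm bounded set of self-adjoint matrices over $\V$, of arbitrary sizes. There is a representation $\pi$ with $\pi(x)\le 1$ for all $x\in X$ if and only if any two elements of $X$, distinct or not, are compatible.
\end{theorem}

\noindent Normality says that $0$ is compatible with itself, so Russell's theorem, which our proof uses, is the case $X=\{0\}$. In general, the inequalities can be satisfied all together as soon as they can be satisfied two at a time. The number two is optimal, and boundedness cannot be dropped (Example \ref{ex:line}). The theorem leads to an intrinsic counterpart of $\numax$:
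\[ \numin(x)=\inf\{t>0: x/t \text{ is compatible with itself}\}. \]
This function need not be a gauge, because there can be many minimal gauges. We index them by certain ideals $\I$, called \emph{orientations}, in a C*-algebra canonically attached to $\V$.

\begin{theorem}\label{thm:B}
Let $\V\neq0$ be normal. Its orientations give pairwise incomparable matrix gauges $\nu^\I$ with the following property. A matrix gauge $\nu$ is the gauge of a representation if and only if
\[ \nu^\I\le\nu\le\numax \]
for some orientation $\I$, and $\nu(x)=0$ only when $x\le0$. Moreover, if $x=x^*$ and $x\not\le0$, then
\[ \{\|\pi(x)_+\|:\pi\text{ a representation}\}=[\numin(x),\numax(x)]\setminus\{0\}. \]
\end{theorem}

The criterion for a smallest C*-cover is Corollary \ref{cor:terminal}. The uniqueness problem has the following answer, in which the equivalence of (1) and (2) is due to Russell.

\begin{theorem}\label{thm:C}
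For a normal space $\V\ne0$, the following are equivalent.
\begin{enumerate}
\item All representations of $\V$ have the same gauge.
\item In every representation on $H$, every completely positive complete contraction $\V\to B(K)$ extends to one on $B(H)$.
\item Every $x$ which is compatible with itself satisfies $\numax(x)\le1$.
\item No quotient of $\Cenv(\V)$ by a nonzero ideal is completely isometric on $\V$.
\end{enumerate}
\end{theorem}

For the most classical examples these conditions are very rigid. Say that $\V$ is \textbf{approximately unital} if each self-adjoint $x\in M_n(\V)$ with $\|x\|<1$ satisfies $\pm x\le I_n\otimes p$ for some $p\in\V$ with $\|p\|\le1$.

\begin{theorem}\label{thm:D}
Let $\V\neq0$ be a closed self-adjoint subspace of a commutative or finite-dimensional C*-algebra, and suppose that its positive elements span a dense subspace. The following are equivalent.
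\begin{enumerate}
\item The given inclusion is gauge maximal.
\item Every representation of $\V$ is gauge maximal.
\item $\V$ is approximately unital.
\end{enumerate}
In the finite-dimensional case they hold exactly when $\V$ has a representation as a unital operator system.
\end{theorem}

\noindent The implication from (3) to (2) follows from \cite{CKKP}; the new assertion is that (1) implies (3). It fails without the hypothesis on positive elements, and it already fails for subspaces of $M_2(C[0,1])$ (Remark \ref{rem:sharp}).

The closest antecedent of our orientations is the theory of ordered ternary rings of Blecher--Werner \cite{BW} and Blecher--Kirkpatrick--Neal--Werner \cite{BKNW}. There, orderings are described by central tripotents and, in the commutative case, by antisymmetric open sets. In particular, Theorem 2.3 of \cite{BKNW} yields the least gauge of a completely positive complete isometry when the positive elements span a dense subspace. We recover this in Remark \ref{rem:BKNW}. Envelopes for one fixed gauge are treated in \cite{FHL}.

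\section{Preliminaries}

In this section, we fix notation and state the results that we take from the literature. All maps are linear and self-adjoint, and a map and its amplifications are denoted by the same letter. We abbreviate ``completely positive and completely contractive'' to ccp. Ideals are closed and two-sided.

A \textbf{matrix ordered operator space} is an operator space $\V$, not necessarily complete, with an involution that is isometric on each $M_n(\V)$ and with closed proper cones $\cC_n\subseteq M_n(\V)_h$ that are stable under $x\mapsto\alpha^*x\alpha$ for rectangular scalar $\alpha$. We write $\M(\V)=\bigcup_nM_n(\V)_h$. A \textbf{matrix gauge}, or simply a gauge, is a function $\nu:\M(\V)\to[0,\infty)$ such that
\[ \nu(x+y)\le\nu(x)+\nu(y),\quad \nu(\alpha^*x\alpha)\le\|\alpha\|^2\nu(x),\quad \nu(x\oplus y)=\max(\nu(x),\nu(y)). \]
Gauges are positively homogeneous. We put $\bar\nu(x)=\nu(-x)$ and write $\mu\vee\nu$ for the pointwise maximum; these are again gauges. A gauge is \textbf{proper} if $\nu\vee\bar\nu$ vanishes only at zero. The norm $N(x)=\|x\|$ is a proper gauge. Any map $\pi$ from $\V$ into a C*-algebra has a gauge $\nu^\pi(x)=\|\pi(x)_+\|$, and $\pi$ is completely isometric exactly when $\nu^\pi\vee\bar\nu^\pi=N$.

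Unless stated otherwise, $\V$ is nonzero and normal from now on.

\begin{theorem}[Russell, Theorems 1.2, 3.2, 4.1 and 4.2 of \cite{Russell}]\label{thm:R}\
\begin{enumerate}
\item Every proper gauge equals $\nu^\pi$ for some $\pi:\V\to B(H)$.
\item The function $\numax$ is the gauge of a representation. A map $\phi:\V\to B(K)$ is ccp if and only if $\nu^\phi\le\numax$.
\item Let $\pi:\V\to B(H)$ be injective and let $\phi:\V\to B(K)$. Then $\phi=\Phi\pi$ for some ccp map $\Phi:B(H)\to B(K)$ if and only if $\nu^\phi\le\nu^\pi$.
\end{enumerate}
\end{theorem}

We call a gauge \textbf{admissible} if $\nu\vee\bar\nu=N$ and $\nu\le\numax$. By Theorem \ref{thm:R}, these are the gauges of the completely positive complete isometries on $\V$. An admissible gauge is \textbf{inducing} if $\nu(x)=0$ only when $x\le0$. These are the gauges of the representations. We will often use the following observation:
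\begin{equation}\label{eq:eps}
\text{if $\nu$ is admissible and $0<\epsilon\le1$, then $\nu\vee\epsilon\numax$ is inducing.}
\end{equation}

Suppose that $\pi:\V\to B(H)$ has proper gauge $\nu$, and identify $\V$ with the range of $\pi\oplus0$ in $B(H\oplus\mathbb C)$. In the operator system $\V+\mathbb C1$, for $x\in\M(\V)$ and a scalar matrix $G$,
\begin{equation}\label{eq:unit}
x\le G\otimes1\iff G\ge0\text{ and }\nu\big((G+\epsilon)^{-1/2}x(G+\epsilon)^{-1/2}\big)\le1\text{ for all }\epsilon>0.
\end{equation}
Thus this operator system depends only on $\nu$. It is Russell's unitization, and we denote it by $\mathcal S_\nu$.

\begin{theorem}[Hamana \cite{Hamana}]\label{thm:H}
Every operator system $\mathcal S$ generates a unital C*-algebra $C^*_e(\mathcal S)$ such that, for each unital complete order embedding $j:\mathcal S\to B(H)$, the map $j^{-1}$ extends to a $*$-homomorphism of $C^*(j(\mathcal S))$ onto $C_e^*(\mathcal S)$.
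\end{theorem}

It follows that unital complete order automorphisms of $\mathcal S$ extend to $C^*_e(\mathcal S)$, and that a quotient map of $C^*_e(\mathcal S)$ which is a complete order embedding on $\mathcal S$ is injective. The algebra $\Cenv(\V)$ is the C*-subalgebra generated by $\V$ in $C^*_e(\mathcal S_{\numax})$; see \cite{CvS,CKKP}. The inclusion $\V\subseteq\Cenv(\V)$ is gauge maximal. By Theorem \ref{thm:H}, for each gauge maximal $\pi$, the map $\pi^{-1}$ extends to a $*$-homomorphism $C^*(\pi(\V))\to\Cenv(\V)$.

\section{Orientations and minimal matrix gauges}

In this section, we classify the admissible gauges. The starting point is that $\pi\oplus(-\pi)$ has gauge $N$ for every complete isometry $\pi$. All representations can therefore be compared inside the single algebra
\[ \A=C^*_e(\mathcal S_N). \]
The inclusion $\V\subseteq\A$ has gauge $N$ and ignores the order of $\V$. Since $\bar N=N$, equation \eqref{eq:unit} shows that $x+t1\mapsto-x+t1$ is a unital complete order automorphism of $\mathcal S_N$. It extends to an automorphism $\theta$ of $\A$ with $\theta^2=\mathrm{id}$.

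For an ideal $\I$ of $\A$, let $\pi_\I:\V\to\A/\I$ be the quotient map and let $\nu^\I$ be its gauge. Then
\begin{equation}\label{eq:lattice}
\nu^{\{0\}}=N,\qquad \nu^{\I\cap\J}=\nu^\I\vee\nu^\J,\qquad \nu^{\theta\I}=\bar\nu^\I.
\end{equation}
In the other direction, for a gauge $\mu$, let $\E(\mu)$ be the ideal generated by the entries of all the matrices $(x-1)_+$ with $x\in\M(\V)$ and $\mu(x)\le1$. The image of $(x-1)_+$ modulo $\I$ vanishes exactly when $\nu^\I(x)\le1$. Hence
\begin{equation}\label{eq:galois}
\nu^\I\le\mu\iff\E(\mu)\subseteq\I.
\end{equation}
Also, $\E$ reverses order and $\theta\E(\mu)=\E(\bar\mu)$.

\begin{lemma}\label{lem:faithful}
If $\nu^\I=N$, then $\I=0$.
\end{lemma}

\begin{proof}
Since $\V\ne0$, the algebra $\A/\I$ is nonzero. Suppose that $\pi_\I(x)\le G\otimes1$ with $G$ a self-adjoint scalar matrix. If $\xi^*G\xi<0$ for some vector $\xi$, then $v=\xi^*x\xi$ satisfies $\pi_\I(v)\le(\xi^*G\xi)1$. This gives both $v\neq0$ and $\|v\|=\nu^\I(v)=0$, which is absurd. So $G\ge0$, and \eqref{eq:unit} shows that $x\le G\otimes1$ in $\mathcal S_N$. The quotient map is therefore a complete order embedding on $\mathcal S_N$, and $\I=0$.
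\end{proof}

\begin{lemma}\label{lem:split}
Let $\pi,\pi'$ be maps from $\V$ into C*-algebras with $\nu^\pi\vee\nu^{\pi'}=N$. There are ideals $\J,\J'$ of $\A$ with $\J\cap\J'=0$ and $*$-homomorphisms
\[ C^*(\pi(\V))\to\A/\J,\qquad C^*(\pi'(\V))\to\A/\J' \]
sending $\pi(x)$ to $\pi_\J(x)$ and $\pi'(x)$ to $\pi_{\J'}(x)$. If $\pi'=-\pi$, we may take $\J'=\theta\J$. In all cases,
\[ \E(\nu^\pi)\cap\E(\nu^{\pi'})=0. \]
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ act on $H,H'$, and let $\sigma=\pi\oplus\pi'\oplus0$ act on $H\oplus H'\oplus\mathbb C$. Then $\sigma(\V)+\mathbb C1$ is a copy of $\mathcal S_N$. If $\B$ is the C*-algebra it generates, Theorem \ref{thm:H} gives a surjective $*$-homomorphism $q:\B\to\A$ with $q(\sigma(x))=x$.

Let $L$ be the ideal of elements of $\B$ whose first and third components vanish, and $L'$ the ideal of those whose second and third components vanish. Put $\J=q(L)$ and $\J'=q(L')$. As $LL'=0$, we have $\J\J'=0$, so $\J\cap\J'=0$. The quotient $\B/L$ is the unital C*-algebra generated by $(\pi\oplus0)(\V)$. The map $\B/L\to\A/\J$ induced by $q$ thus restricts to the first required homomorphism, and the second is obtained in the same way.

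If $\pi'=-\pi$, interchanging the first two components is an automorphism $\beta$ of $\B$ with $q\beta=\theta q$ and $\beta(L)=L'$. Hence $\J'=\theta\J$. Finally, the homomorphisms show that $\nu^\J\le\nu^\pi$ and $\nu^{\J'}\le\nu^{\pi'}$, so the last assertion follows from \eqref{eq:galois}.
\end{proof}

\begin{definition}
An ideal $\I$ of $\A$ is \textbf{antisymmetric} if $\I\cap\theta\I=0$. Put $\cP=\E(\numax)$. An \textbf{orientation} of $\V$ is a maximal element of the set of antisymmetric ideals containing $\cP$.
\end{definition}

By \eqref{eq:lattice}, \eqref{eq:galois} and Lemma \ref{lem:faithful}, the gauge $\nu^\I$ is admissible exactly when $\I$ is antisymmetric and contains $\cP$. Two ideals have zero intersection exactly when they have zero product. Consequently, for any family of ideals,
\begin{equation}\label{eq:pair}
\overline{\textstyle\sum_i\I_i}\text{ is antisymmetric}\iff \I_i\cap\theta\I_j=0\text{ for all }i,j.
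\end{equation}
In particular Zorn's lemma applies, and every antisymmetric ideal containing $\cP$ lies in an orientation.

\begin{theorem}\label{thm:class}\
\begin{enumerate}
\item For each completely positive complete isometry $\pi$ on $\V$, there are an orientation $\I$ and a $*$-homomorphism $C^*(\pi(\V))\to\A/\I$ sending $\pi(x)$ to $\pi_\I(x)$.
\item A gauge $\nu$ is admissible if and only if $\nu^\I\le\nu\le\numax$ for some orientation $\I$.
\item The map $\I\mapsto\nu^\I$ is a bijection from the orientations onto the minimal admissible gauges.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma \ref{lem:split} to $\pi$ and $-\pi$. The resulting ideal $\J$ is antisymmetric, and it contains $\cP$ because $\nu^\J\le\nu^\pi\le\numax$. Choose an orientation $\I\supseteq\J$ and compose with $\A/\J\to\A/\I$.

Necessity in (2) follows from (1). Conversely, the inequalities give $N=\nu^\I\vee\bar\nu^\I\le\nu\vee\bar\nu\le N$.

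For (3), suppose that $\I$ and $\J$ are orientations with $\nu^\J\le\nu^\I$. Then
\[ N=\nu^\J\vee\nu^{\theta\J}\le\nu^\I\vee\nu^{\theta\J}=\nu^{\I\cap\theta\J}\le N. \]
By Lemma \ref{lem:faithful}, $\I\cap\theta\J=0$, and applying $\theta$ gives $\J\cap\theta\I=0$. So $\I+\J$ is antisymmetric, and maximality forces $\I=\J$. Distinct orientations therefore have incomparable gauges. Together with (2), this proves (3).
\end{proof}

One orientation determines all the others. Write $\I^\perp$ for the annihilator of $\I$, and recall that the regular ideals, those with $\I=\I^{\perp\perp}$, form a complete Boolean algebra whose meet is intersection.

\begin{proposition}
Fix an orientation $\I_0$. The formula
\[ \J\mapsto(\I_0\wedge\J^\perp)\vee\theta\J \]
is a bijection from the regular ideals $\J\subseteq\I_0\cap\cP^\perp$ onto the orientations. In particular, if there are finitely many minimal admissible gauges, their number is a power of two.
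\end{proposition}

\begin{proof}
If $\I$ is antisymmetric, so is $\I^{\perp\perp}$. Thus orientations are regular. Put $W=\I_0\vee\theta\I_0$. For any orientation $\I$, the ideal $\I_0+(\I\cap W^\perp)$ is antisymmetric by \eqref{eq:pair}. Hence $\I\cap W^\perp=0$, and $\I\vee\theta\I\subseteq W$. Interchanging $\I$ and $\I_0$ gives equality. It follows that the orientations are exactly the regular ideals $\I\supseteq\cP$ for which $\theta\I$ is the complement of $\I$ in $W$. A regular ideal has the latter property exactly when it has the displayed form with $\J\subseteq\I_0$ regular, and then $\J=\I_0\wedge\theta\I$. Since $\cP\subseteq\I_0$, it contains $\cP$ exactly when $\J\subseteq\cP^\perp$.
\end{proof}

Following \cite{CKKP}, let $\mathcal F_1$ be the class of completely positive complete isometries on $\V$, and $\mathcal F_2$ the class of representations. A member $\pi_0$ of either class is \textbf{terminal} if, for every $\pi$ in that class, $\pi(x)\mapsto\pi_0(x)$ extends to a $*$-homomorphism on $C^*(\pi(\V))$.

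\begin{corollary}\label{cor:terminal}
The class $\mathcal F_1$ has a terminal object if and only if $\V$ has exactly one orientation $\I$. The class $\mathcal F_2$ has one if and only if, in addition, $\nu^\I$ is inducing. In both cases $\pi_\I$ is terminal.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:class}(1). If $\pi_0$ is terminal in either class, then \eqref{eq:eps} gives $\nu^{\pi_0}\le\nu^\I\vee\epsilon\numax$ for every orientation $\I$ and every $\epsilon\in(0,1]$. Letting $\epsilon\to0$ and using minimality, we get $\nu^{\pi_0}=\nu^\I$ for every $\I$. Now apply Theorem \ref{thm:class}(3).
\end{proof}

\begin{remark}\label{rem:BKNW}
If $\cC_1$ spans a dense subspace, then $\cP$ is the only orientation, which recovers the terminal object of \cite[Theorem 2.3]{BKNW}. Indeed, for $p\in\cC_1$ we have $(-tp-1)_+\in\cP$ for all $t>0$. So, computing in $\A$, we have $p_-\in\cP$ and $p_+=\theta(p_-)\in\theta\cP$. Thus $\V\subseteq\cP+\theta\cP$, and $\theta$ acts trivially modulo this ideal. If $a$ lies in an orientation $\I$, write $a-\theta a=b+\theta c$ with $b,c\in\cP$. Then $a-b=\theta(a+c)\in\I\cap\theta\I=0$, so $a\in\cP$.
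\end{remark}

\section{Representations with prescribed upper bounds}

In this section, we translate \eqref{eq:pair} into the norm and order of $\V$, and so prove Theorems \ref{thm:A} and \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\pi$ exists and that $x,y\in X$. Then $\pi(c)\le1$ for all $c\in D(x)\cup D(y)$. If $-a\le b\le c$ with $a\in D(y)$ and $c\in D(x)$, it follows that $-1\le\pi(b)\le1$, so $\|b\|\le1$.

Conversely, assume pairwise compatibility. Each $D(x)$ contains all self-adjoint contractions, so $\V$ is normal, and we may assume $\V\neq0$. For $x\in X$ define
\[ \mu_x(b)=\inf\{t>0:b\le tc\text{ for some }c\in D(x)\}. \]
The set $D(x)$ is closed under direct sums and under conjugation by scalar contractions. In particular, each of its levels is convex and contains zero. It follows that $\mu_x$ is a gauge and that $b/t$ is dominated by an element of $D(x)$ for every $t>\mu_x(b)$. Clearly $\mu_x(x)\le1$. Also $\mu_x\le\numax$, since $b\le b+p$ for $p\ge0$.

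Let $x,y\in X$. If $t>\max(\mu_x(b),\mu_y(-b))$, then $-a\le b/t\le c$ for some $a\in D(y)$ and $c\in D(x)$, so $\|b\|\le t$. Therefore
\[ \mu_x\vee\bar\mu_y=N. \]
Taking $y=x$ shows that each $\mu_x$ is proper, and hence is the gauge of a map. Lemma \ref{lem:split} now gives $\E(\mu_x)\cap\theta\E(\mu_y)=0$ for all $x,y\in X$. By \eqref{eq:pair}, the closed sum $\I$ of the ideals $\E(\mu_x)$ is antisymmetric. It contains $\cP$, so $\nu^\I$ is admissible. By \eqref{eq:galois}, $\nu^\I(x)\le\mu_x(x)\le1$ for all $x\in X$.

Finally, choose $\epsilon\in(0,1]$ with $\epsilon\|x\|\le1$ on $X$. The gauge $\nu^\I\vee\epsilon\numax$ is inducing and is at most $1$ on $X$. Any representation with this gauge has the required property.
\end{proof}

\begin{remark}
Boundedness was used only in the last paragraph. For arbitrary nonempty $X$, pairwise compatibility is therefore equivalent to the existence of an admissible gauge that is at most $1$ on $X$. Applying this to the set of all self-compatible elements makes Corollary \ref{cor:terminal} intrinsic: there is exactly one orientation if and only if any two self-compatible elements are compatible. The gauge of that orientation is then $\numin$.
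\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The description of the gauges is contained in Theorem \ref{thm:class}. Applying Theorem \ref{thm:A} to singletons gives
\begin{equation}\label{eq:min}
\numin(x)=\inf\{\nu^\pi(x):\pi\text{ a representation}\}.
\end{equation}
So, for $x\not\le0$, every value $\nu^\pi(x)$ lies in the stated set. Conversely, let $t$ lie in that set. By \eqref{eq:min}, for any two elements of the bounded set $\{x/s:s>t\}$ there is a representation in which both are at most $1$. Theorem \ref{thm:A} thus provides an inducing gauge $\nu$ with $\nu(x)\le t$. With $\epsilon=t/\numax(x)$, the inducing gauge $\nu\vee\epsilon\numax$ takes the value $t$ at $x$.
\end{proof}

\begin{example}\label{ex:line}
Consider Russell's space $\V=\mathbb Ca$, where $a=a^*$, $\|a\|=1$ and all cones are zero. For $0<r\le1$, both maps $a\mapsto\pm\diag(1,-r)$ are representations. Each of the inequalities $\pi(2a)\le1$ and $\pi(-2a)\le1$ can therefore be satisfied, but they cannot be satisfied together. So it is not enough to test single elements in Theorem \ref{thm:A}. The unbounded set $\{ka:k\in\mathbb N\}$ is pairwise compatible, but its inequalities force $\pi(a)\le0$, which no representation allows.
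\end{example}

\section{Uniqueness of the matrix gauge}

We now turn to extensions of completely positive maps. For a representation $\pi:\V\to B(H)$, define the \textbf{extension constant} $\lambda(\pi)\in[1,\infty]$ as the infimum of those $c$ for which every ccp map $\V\to B(K)$ has the form $\Phi\pi$, with $\Phi$ completely positive on $B(H)$ and $\|\Phi\|\le c$. By Theorem \ref{thm:R},
\begin{equation}\label{eq:lambda}
\lambda(\pi)\le c\iff\numax\le c\,\nu^\pi.
\end{equation}
Together with \eqref{eq:min}, this gives an intrinsic formula for the worst case.

\begin{corollary}\label{cor:lambda}
The supremum $\lambda(\V)$ of $\lambda(\pi)$ over all representations is
\[ \lambda(\V)=\sup_{x\not\le0}\frac{\numax(x)}{\numin(x)}. \]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Statements (1) and (2) are equivalent by \eqref{eq:lambda}. Statement (3) says that $\numax\le\numin$, so it is equivalent to (1) by \eqref{eq:min}.

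Assume (1). Letting $\epsilon\to0$ in \eqref{eq:eps} shows that $\numax$ is the only admissible gauge. Suppose that a quotient map $q$ of $\Cenv(\V)$ is completely isometric on $\V$. Its restriction has an admissible gauge, and so is gauge maximal. Hence there is a $*$-homomorphism from the quotient to $\Cenv(\V)$ sending $q(x)$ to $x$ for $x\in\V$. This is a left inverse of $q$, which proves (4).

Assume (4). By Theorem \ref{thm:class}(1), there is an orientation $\I$ such that $\pi_\I$ extends to a $*$-homomorphism on $\Cenv(\V)$. This homomorphism is completely isometric on $\V$, so it is injective. Thus $\numax=\nu^\I$. The largest admissible gauge is then minimal, and (1) follows.
\end{proof}

In particular, the gauge is unique whenever $\Cenv(\V)$ is simple. Recall that $\V$ is \textbf{completely approximately $1$-generated} if every contraction in $\M(\V)$ is a limit of differences of two positive contractions. This is the sufficient condition for uniqueness in \cite{CKKP}. The next three examples show that it is not necessary.

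\begin{example}\label{ex:spin}
Let $\V_n$ be the span of the anticommuting self-adjoint unitaries $s_1,\dots,s_n$ generating the complex Clifford algebra $\mathrm{Cl}_n$. We claim that
\[ \lambda(\V_n)=\begin{cases}1&n\text{ even},\\ n/(n-2)&n\ge3\text{ odd}.\end{cases} \]
The canonical faithful trace vanishes on $\V_n$, so the cones are zero and $\numax=N$. The grading automorphism shows that the inclusion in $\mathrm{Cl}_n$ has gauge $N$. By the trace, $x\le G\otimes1$ implies $G\ge0$, so $\V_n+\mathbb C1=\mathcal S_N$. Hence $\A$ is the quotient of $\mathrm{Cl}_n$ by a proper ideal invariant under the grading, and that ideal must be zero.

For even $n$ the algebra is simple, so $0$ is the only orientation and the gauge is unique. For odd $n$ it is a sum of two matrix algebras interchanged by $\theta$. There are then exactly two orientations. Their gauges are $\nu^\gamma$ and $\bar\nu^\gamma$, where $\gamma$ is an irreducible representation of $\mathrm{Cl}_n$.

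Let $n\geq3$ be odd and put $\gamma_i=\gamma(s_i)$. The completely positive map $a\mapsto(n-2)^{-1}\sum_j\gamma_ja\gamma_j$ has norm $n/(n-2)$ and sends $\gamma_i$ to $-\gamma_i$. So each of the two minimal gauges is at least $\frac{n-2}{n}N$. For the other direction, the matrices $\bar\gamma_i\otimes\gamma_i$ are commuting self-adjoint unitaries. They have a common fixed vector, and their product is $1$ because $\gamma_1\cdots\gamma_n$ is scalar. As $n$ is odd, they cannot all act as $-1$ on a nonzero vector. Thus $x=-\sum_i\bar\gamma_i\otimes s_i$ has $\|x\|=n$ and $\nu^\gamma(x)\le n-2$. Corollary \ref{cor:lambda} proves the claim.
\end{example}

\begin{example}\label{ex:arc}
Let $\V$ be the span of $z$ and $\bar z$ on the arc $\mathbb T_+=\{z\in\mathbb T:\operatorname{Re}z\ge0\}$. Its first cone is the ray through $\operatorname{Re}z$. Here $\mathcal S_N$ is the span of $1,z,\bar z$ on the whole circle, $\A=C(\mathbb T)$, and $\theta$ is the antipodal map. The ideal $\cP$ contains $(\operatorname{Re}z)_-$, which generates the ideal of functions vanishing on $\mathbb T_+$. The latter is a maximal antisymmetric ideal, so it is the only orientation. Hence the given inclusion has the least admissible gauge.

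It also has the largest. If $\phi$ is ccp, then $\phi(z)$ is a contraction with positive real part. By a theorem of Choi and Li \cite{CL}, every such contraction has a unitary dilation with positive real part. So $\phi$ has a ccp extension to $C(\mathbb T_+)$. The gauge of $\V$ is therefore unique.
\end{example}

\begin{example}\label{ex:square}
Fix $0\le s\le1/4$. Consider all pairs $(a,b)$ of positive semidefinite matrices of equal size with $a-sb\le I$ and $b-sa\le I$. Their norms are at most $1/(1-s)$. Let $(p,q)$ be the direct sum of these pairs and let $\mathcal W_s$ be the span of $p$ and $q$. Since the pairs $(1,0)$ and $(0,1)$ occur, $\alpha\otimes p+\beta\otimes q\ge0$ exactly when $\alpha,\beta\ge0$. The elements $y_1=p-sq$ and $y_2=q-sp$ satisfy $-1/3\le y_i\le1$. It follows that a completely positive map $\phi:\mathcal W_s\to M_m$ is ccp exactly when $\phi(y_1),\phi(y_2)\le I$.

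We show that the gauge is unique. Let $\pi$ be a representation on $H$ and let $\phi:\mathcal W_s\to M_m$ be ccp. By compactness, choose a factorization $\phi=c^*\psi(\cdot)c$, with $\psi:\mathcal W_s\to M_m$ ccp and $c\in M_m$ contractive, for which $\tr(c^*c)$ is least. By Wittstock's extension and decomposition theorems \cite[Chapter 8]{Paulsen}, $\psi=(\Psi_+-\Psi_-)\pi$ for completely positive maps $\Psi_\pm$ on $B(H)$ with $\Psi_+(1)+\Psi_-(1)\le I$. Then
\[ \psi(y_i)\le\Psi_+(1)+\tfrac13\Psi_-(1)\le d^2,\qquad\text{where } d=\big(I-\tfrac23\Psi_-(1)\big)^{1/2}. \]
So $d^{-1}\psi(\cdot)d^{-1}$ is ccp, and it gives a factorization of $\phi$ with $dc$ in place of $c$. Minimality forces $c^*\Psi_-(1)c=0$. Hence $\phi=c^*\Psi_+(\pi(\cdot))c$ and $\nu^\phi\le\nu^\pi$. Letting $\phi$ run over the finite-dimensional compressions of a gauge maximal representation, we get $\nu^\pi=\numax$.

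For $s>0$, every positive majorant of the contraction $y_1$ dominates $p$, and $\|p\|=1/(1-s)>1$. Thus the two-dimensional space $\mathcal W_s$ is spanned by positive elements and has a unique gauge, but is not completely approximately $1$-generated.
\end{example}

\section{Spaces of functions and spaces of matrices}

We conclude by proving Theorem \ref{thm:D}. For spaces of functions we prove more. The extension constant, which involves every matrix level, equals a quantity read off from the first level.

\begin{theorem}\label{thm:func}
Let $\V\ne0$ be a closed self-adjoint subspace of $\ell^\infty(\Omega)$ whose positive elements span a dense subspace. The extension constant $\lambda$ of the inclusion equals
\[ \Delta=\sup_{r_1,\dots,r_n}\ \inf\{\|p\|:p\in\V_h,\ p\ge r_1,\dots,r_n\}, \]
where the supremum is over all finite families in $\V_h$ with $r_i\le1$ pointwise, and $\inf\emptyset=\infty$.
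\end{theorem}

\begin{proof}
Suppose that $\Delta<\infty$. Let $x\in M_n(\V)_h$ satisfy $x\le1$, and let $\epsilon>0$. The set $\{\xi^*x\xi:\xi\in\mathbb C^n,\ \|\xi\|=1\}$ is compact and lies in a finite-dimensional subspace of $\V_h$. Covering it by small simplices, we place it in the convex hull of finitely many elements $r_i\le1+\epsilon$ of $\V_h$. Choosing a common majorant $p$ of these and checking positivity pointwise, we obtain
\begin{equation}\label{eq:major}
x\le I_n\otimes p,\qquad \|p\|\le(1+\epsilon)\Delta+\epsilon.
\end{equation}
So $\numax(x)\le\Delta$, and $\lambda\le\Delta$ by \eqref{eq:lambda}.

Now suppose that $\lambda<c<\infty$. Let $r_1,\dots,r_n\le1$, and assume at first that each $r_i$ is a difference of positive elements of $\V$. Let $g$ be their pointwise maximum, and put
\[ m(\delta)=\inf\{\|p\|:p\in\V_h,\ g\le p+\delta\},\qquad m=\sup_{\delta>0}m(\delta)=\lim_{\delta\to0}m(\delta). \]
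The $r_i$ have a common majorant in $\V$, so $m<\infty$. We will show that $m\le c$.

Fix $\delta>0$ and choose $p\in\V_h$ with $g\le p+\delta$ and $\|p\|\le m+\delta$. Let $E\in M_n$ have all entries equal to one, so that $0\le E\le nI_n$. At each point of $\Omega$,
\[ (p+\delta-g)E\le n(p+\delta-g)I_n\le n\diag(p+\delta-r_i). \]
Since $g\le1$, rearranging gives
\[ x:=E\otimes p-n\diag(p-r_i)\le G,\qquad\text{where }G=E+n\delta I_n. \]
By \eqref{eq:lambda}, $\numax(G^{-1/2}xG^{-1/2})<c$. Hence $x\le G^{1/2}zG^{1/2}$ for some $z\in M_n(\V)_h$ with $\|z\|\le c$. Let $\zeta_i$ be the $i$th column of $G^{1/2}$ and put $z_i=\zeta_i^*z\zeta_i$. The diagonal entries give
\[ nr_i-(n-1)p\le z_i. \]
Since $\|\zeta_i\|^2=1+n\delta$ and $\|\zeta_i-\zeta_1\|^2\le2n\delta$, we have
\[ \|z_1\|\le c(1+n\delta),\qquad \|z_i-z_1\|\le\eta:=2c\sqrt{2n\delta(1+n\delta)}. \]
Thus $p'=(z_1+(n-1)p)/n$ satisfies $g\le p'+\eta$, and
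\[ n\,m(\eta)\le c(1+n\delta)+(n-1)(m+\delta). \]
Letting $\delta\to0$ gives $m\le c$. As $c>\lambda$ was arbitrary, $m\le\lambda$.

Again fix $c>\lambda$. Any $r\in\V_h$ with $r\le1$ is, by density and rescaling, a limit of elements $r'\le1$ that are differences of positive elements. So for any $r_1,\dots,r_n\le1$ in $\V_h$ and any $\delta\in(0,1)$, there is $p_0\in\V_h$ with $\|p_0\|\le c$ and $r_i\le p_0+\delta$. Apply this to the family $(r_i-p_0)/\delta$ to get $p_1$, and continue. Then $p=\sum_k\delta^kp_k$ lies in $\V$, dominates every $r_i$, and has norm at most $c/(1-\delta)$. Hence $\Delta\le\lambda$.
\end{proof}

For matrices we use a connectedness argument instead. Call a positive definite $k\in M_m$ a \textbf{density} for a map $\rho:\V\to M_m$ if $\rho(x)\le I_n\otimes k$ for all $n$ and all contractions $x\in M_n(\V)_h$. Equivalently, $k^{-1/2}\rho(\cdot)k^{-1/2}$ is completely contractive. Recall the geometric mean of Pusz and Woronowicz \cite{PW}: with $c=k_1^{-1/2}k_2k_1^{-1/2}$, it is $k_1\#k_2=k_1^{1/2}c^{1/2}k_1^{1/2}$. Expanding the square shows that
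\begin{equation}\label{eq:agm}
\tfrac12(k_1+k_2)-k_1\#k_2=\tfrac12k_1^{1/2}(I-c^{1/2})^2k_1^{1/2}.
\end{equation}

\begin{lemma}\label{lem:mean}
If $k_1$ and $k_2$ are densities for $\rho$, so is $k_1\#k_2$.
\end{lemma}

\begin{proof}
After conjugating by $k_1^{-1/2}$, we may assume that $k_1=I$ and $k_2=c$. For a contraction $x$, the analytic function $z\mapsto(I\otimes c^{-z/2})\rho(x)(I\otimes c^{-z/2})$ is bounded on the strip $0\le\operatorname{Re}z\le1$ and has norm at most $1$ on both boundary lines. The three lines theorem at $z=1/2$ shows that $c^{1/2}$ is a density.
\end{proof}

\begin{theorem}\label{thm:mat}
Let $\V\ne0$ be a subspace of $M_d$ spanned by positive matrices. If the inclusion is gauge maximal, then $\V$ has a representation as a unital operator system.
\end{theorem}

\begin{proof}
Let $e$ be the sum of a positive basis of $\V$. All elements of $\V$ are supported on the range of $e$, so we may assume that $e$ is invertible. Put $\sigma(x)=e^{-1/2}xe^{-1/2}$. This is a complete order embedding with $\sigma(e)=I$, and $h=e^{-1}$ is a density for it.

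Let $\B$ be the C*-algebra generated by the operator system $\sigma(\V)$. We use two results of Arveson: the boundary representations of a separable operator system completely norm it \cite[Theorem 7.1]{Arv08}, and the unique extension property passes to direct sums \cite[Proposition 4.4]{Arv11}. Let $\tau_0:\B\to M_r$ be the direct sum of the finitely many inequivalent boundary representations, and put $\tau=\tau_0\otimes I_r$. Then $\tau_0$ is a complete order embedding on $\sigma(\V)$, and $\tau$ is the only unital completely positive extension of $\tau|_{\sigma(\V)}$ to $\B$. Put $\rho=\tau\sigma$. We will show that $\rho$ has a least density.

The densities of $\rho$ form a nonempty closed set, since each satisfies $k\ge\rho(e)/\|e\|=I/\|e\|$. For positive definite $w$, the function $k\mapsto\tr(wk)$ has compact sublevel sets there, so it attains its minimum. By Lemma \ref{lem:mean} and \eqref{eq:agm}, the geometric mean of two distinct minimizers would give a smaller value. So there is a unique minimizer $k_w$. If $w_j\to w$, the sequence $k_{w_j}$ is bounded and each of its limit points is a minimizer for $w$. Hence $w\mapsto k_w$ is continuous.

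We next show that every eigenvalue of $k=k_w$ is an eigenvalue of $h$. By gauge maximality, the ccp map $k^{-1/2}\rho(\cdot)k^{-1/2}$ has a ccp extension $\Phi$ to $M_d$. The completely positive map
\[ \Psi(a)=k^{1/2}\Phi(e^{1/2}ae^{1/2})k^{1/2} \]
satisfies $\Psi\sigma=\rho$ and $\Psi(h)\le k$. In particular it is unital, and it agrees with $\tau$ on $\B$. Write $\Psi(a)=T^*(a\otimes I_l)T$ with $T$ an isometry. Since $\Psi$ is multiplicative on $\B$, the self-adjoint unitary $u=2TT^*-I$ commutes with $\B\otimes I_l$. Both $h_1=h\otimes I_l$ and $h_2=uh_1u$ are therefore densities for $\sigma\otimes I_l$. By Lemma \ref{lem:mean}, $T^*(h_1\#h_2)T$ is a density for $\rho$. As $uT=T$,
\[ T^*(h_1\#h_2)T\le\tfrac12T^*(h_1+h_2)T=T^*h_1T\le k. \]
The choice of $k$ forces equality throughout. With $c=h_1^{-1/2}h_2h_1^{-1/2}$, equation \eqref{eq:agm} gives $(I-c^{1/2})h_1^{1/2}T=0$. Thus $(I-c)h_1^{1/2}T=0$, that is, $h_1T=h_2T=uh_1T$. It follows that $h_1T=TT^*h_1T=Tk$, which proves the assertion about eigenvalues.

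The continuous function $w\mapsto\tr(k_w)$ now takes finitely many values on a connected set, so it is constant. Each $k_w$ therefore minimizes the trace, and $k_w=k_I$. Hence $\tr(wk)\ge\tr(wk_I)$ for all densities $k$ and all positive definite $w$. This says that $k_I$ is the least density.

The set of densities is invariant under conjugation by unitaries in $I_r\otimes M_r$, so $k_I=k_0\otimes I_r$ for some $k_0$. Put
\[ \pi_0=k_0^{-1/2}\tau_0(\sigma(\cdot))k_0^{-1/2},\qquad \pi=\pi_0\otimes I_r. \]
Then $\pi_0$ is a completely contractive complete order embedding, and every density for $\pi$ dominates $I$. Let $\xi=r^{-1/2}\sum_i\varepsilon_i\otimes\varepsilon_i$, where $(\varepsilon_i)$ is the standard basis of $\mathbb C^r$, and let
\[ f(x)=\xi^*\pi(x)\xi=\tfrac1r\tr\pi_0(x). \]
For $t>0$, put $Y_t=\xi\xi^*+t(I-\xi\xi^*)$ and $b_t=\|Y_t\pi(\cdot)Y_t\|_{cb}$. The matrix $b_tY_t^{-2}$ is a density for $\pi$, so it dominates $I$. Evaluating at $\xi$ gives $b_t\ge1$. Letting $t\to0$, we get $\|f\|=1$.

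Choose $v\in\V_h$ with $\|v\|=f(v)=1$. The self-adjoint contraction $\pi_0(v)$ has normalized trace one, so $\pi_0(v)=I_r$. If $x\in M_n(\V)_h$ and $\|\pi_0(x)\|\le1$, then $\pm x\le I_n\otimes v$, because $\pi_0$ is a complete order embedding. Thus $\|x\|\le1$. So $\pi_0$ is a representation whose range contains the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Clearly (2) implies (1). Assume (1). In the finite-dimensional case, Theorem \ref{thm:mat} represents $\V$ as an operator system, and operator systems are approximately unital. In the commutative case, Theorem \ref{thm:func} gives $\Delta=1$. For $0<\|x\|<1$, applying \eqref{eq:major} to $(x\oplus-x)/\|x\|$ with small $\epsilon$ proves (3).

For the remaining implication we include the argument of \cite[Theorem C]{CKKP}. Assume (3), and let $\pi$ be a representation on $H$. Let $f$ be a positive functional of norm one on $M_n(\V)_h$. By (3), the supremum of $f$ over positive contractions is one. Take a norm preserving extension of $f\pi^{-1}$ to $M_n(B(H))_h$, with Jordan decomposition $f_+-f_-$. Then $\|f_+\|\ge1$ and $\|f_+\|+\|f_-\|=1$, so $f_-=0$ and $f\le\nu^\pi$. By the Hahn--Banach theorem, $\numax$ is the supremum of the linear functionals it dominates, and these are positive and contractive. Hence $\nu^\pi=\numax$.
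\end{proof}

\begin{remark}\label{rem:sharp}
The space $\V_2\subseteq M_2$ of Example \ref{ex:spin} and the function space of Example \ref{ex:arc} have unique gauges and are not approximately unital. So the hypothesis on positive elements is needed in both cases of Theorem \ref{thm:D}.

The theorem also fails for $2\times2$ matrix-valued functions. Consider the space $\mathcal W_0$ of Example \ref{ex:square}. Two positive contractive matrices dilate simultaneously to projections, and two projection matrices decompose into blocks of size at most two. Hence $\mathcal W_0$ is represented in $M_2(C[0,\pi/2])$ by sending $p$ and $q$ to the projections onto $(1,0)$ and $(\cos t,\sin t)$. It is spanned by positive elements and has a unique gauge. It is not approximately unital, since every common majorant of $p$ and $q$ dominates $p+q$, which has norm two.
\end{remark}

\end{document}
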